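# Sharp solvability thresholds for the $p$-capacitary Orlicz–Minkowski problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Ye and Zhang solved the equation $\mu=\tau\phi(h_K)\mu_p(K,\cdot)$ for decreasing $\phi$ with $\phi(0+)=\infty$. We extend their theorem to functions vanishing at $0$. In a natural class of such functions, we determine exactly when every measure not concentrated on a closed hemisphere has a solution, symmetric if the measure is even. For all $1<p<n$ we solve the $L_q$ problem with $0<q<1$, and the logarithmic problem $q=0$ with $n\ge3$, for all densities in $L^{(n-1)/(n-2+q)}$. For the even problem with $0<q<1$ this exponent is optimal.

## 1. Introduction

Fix $n\ge2$ and $1<p<n$. Let $B$ be the closed unit ball of $\mathbb R^n$, $S$ the unit sphere and $\sigma$ its surface measure. Write $C_p$ for $p$-capacity, $h_K$ for the support function, and $\mu_p(K,\cdot)$ for the $p$-capacitary measure of a convex body $K$.

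Given a continuous $\phi:(0,\infty)\to(0,\infty)$, put
$$\psi=1/\phi,\qquad G(t)=\int_0^t\psi(s)\,ds .$$
A *solution* for a finite Borel measure $\mu$ on $S$ is a convex body $K\ni0$ such that
$$\mu=\tau\,\phi(h_K)\,\mu_p(K,\cdot)\quad\text{for some }\tau>0. \tag{1}$$
As usual, $0\in\partial K$ is allowed in two cases. If $\phi(0+)=0$, we set $\phi(0)=0$. If $\phi(0+)=\infty$, we read (1) as $\psi(h_K)\mu=\tau\mu_p(K,\cdot)$ with $\psi(0)=0$.

The $L_q$ problem is the case $\phi(t)=t^{1-q}$. We call $\mu$ *admissible* if it is not concentrated on a closed hemisphere. "Symmetric" means $K=-K$.

### Previous results

The case $q=1$ was solved by Jerison [J], Colesanti et al. [CNSXYZ] and Akman et al. [AGHLV]. The case $q>1$ was solved by Zou and Xiong [ZX]. Hong, Ye and Zhang [HYZ] solved (1) for all admissible $\mu$ when $\phi$ is decreasing, $\phi(0+)=\infty$ and $G(\infty)=\infty$. The Orlicz problem was studied further by Xiong and Xiong [XX] and, for smooth data, by Chen, Wang, Zhao and Zhao [CWZZ].

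For $0<q<1$, the results I know require $1<p<2$: Xiong, Xiong and Xu [XXX] treat discrete measures, and Feng, Zhou and He [FZH] treat non-discrete ones. For $q=0$, Kim and Lee [KL] treat discrete measures in general position. The recent solution of several even logarithmic Minkowski problems in [LLS] concerns other functionals.

### Results

**Theorem 1.** Suppose that $G$ is finite and
$$\liminf_{t\to0}\frac{\omega(t)}{t\log(1/t)}=0,\qquad\text{where }\ \omega(t)=\sup_{0\le s\le1}\big(G(s+t)-G(s)\big). \tag{2}$$
Let $\mu$ be admissible, and assume one of the following:

- (I) $\phi(0+)=\infty$;
- (II) $\phi$ is nondecreasing and $\phi(0+)=0$;
- (III) $\mu$ is even.

Then (1) has a solution with $C_p(K)=\kappa$ for all small $\kappa>0$, and for all $\kappa>0$ if $G(\infty)=\infty$. In case (III) the solution is symmetric.

Condition (2) holds whenever $\phi(t)\log(1/t)\to\infty$ as $t\to0$. Indeed, for each $\varepsilon>0$ we then have $\psi(s)\le\varepsilon\log_+(1/s)+C_\varepsilon$ on $(0,2]$. So case (I) is the existence theorem of [HYZ] without its monotonicity and growth assumptions.

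Call $\phi$ *universal* if every admissible $\mu$ has a solution, which can be taken symmetric when $\mu$ is even. Call $\phi$ *universal at capacity $\kappa$* if one can also require $C_p(K)=\kappa$.

**Theorem 2.** Let $\phi$ be nondecreasing with $\phi(0+)=0$. Suppose that $aG(t)\le t\psi(t)$ for some $a\in(0,1)$ and all $t>0$.

(a) For each $\kappa>0$, $\phi$ is universal at capacity $\kappa$ if and only if
$$\limsup_{t\to0}\phi(t)\log(1/t)=\infty .$$

(b) $\phi$ is universal if and only if
$$\inf_{s>0}\frac{\phi(\Lambda s)}{\phi(s)}=1\quad\text{for every }\Lambda>1.$$

For example, $(\log(\mathrm e+1/t))^{-b}$ is universal for every $b>0$, and is universal at a given capacity exactly when $b<1$. No power $t^{1-q}$ with $0<q<1$ is universal. This contrasts with volume, where the even $L_q$ problem in this range is solvable for every admissible even measure [HLYZ].

For powers we obtain a sharp condition on the data instead. Put
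$$\alpha_m=\frac{p-m}{p-1},\qquad s_q=\frac{n-1}{n-2+q}.$$

**Theorem 3.** Let $\phi(t)=t^{1-q}$.

(a) Let $0<q<1$, and let $\mu$ not be concentrated on a great subsphere. Suppose that for each linear subspace $L$ of dimension $m$, $1\le m<p$,
$$\mu\{u:\operatorname{dist}(u,L)\le r\}=o(r^{\alpha_m-q})\quad\text{as }r\to0. \tag{3}$$
Then (1) has a solution, symmetric if $\mu$ is even.

(b) Let $0\le q<1$ and $(n,q)\ne(2,0)$. The same conclusion holds for $\mu=f\sigma$, for every nonzero $f\ge0$ in $L^{s_q}(S)$.

(c) Let $0<q<1$ and $1\le s<s_q$. There is an even $f\in L^s(S)$ with $\inf f>0$ such that $f\sigma$ has no symmetric solution.

The new results are Theorem 1(II) and (III), Theorem 2, the ranges $p\ge2$ and $q=0$ in Theorem 3, and the sharp exponent $s_q$. I have not been able to consult the texts of [XX] and [FZH], so I claim no priority for Theorem 1(I), or for existence when $0<q<1$ and $p<2$. The nonexistence statements concern symmetric solutions. Whether those measures have nonsymmetric solutions is not decided here.

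The main difficulty is that lower-dimensional convex sets can have positive capacity, so minimizers can collapse. The thresholds come from the fact that thickening a plate by $t$ raises its capacity by an amount comparable to $t\log(1/t)$.

## 2. Tools

Constants $c,C>0$ may change from line to line. Let $\mathcal K$ be the set of nonempty compact convex sets. Put $\gamma(K)=C_p(K)^{1/(n-p)}$, which is homogeneous of degree one.

**Potentials** ([HKM], [AGHLV]). A set $K\in\mathcal K$ of codimension $m$ has positive capacity exactly when $m<p$. It then has a continuous equilibrium potential $U_K$, which equals $1$ on $K$, is $p$-harmonic off $K$, tends to $0$ at infinity, and satisfies $\int|\nabla U_K|^p=C_p(K)$. There is a measure $\nu_K$ on $K$, of mass $C_p(K)$, such that
$$\int|\nabla U_K|^{p-2}\nabla U_K\cdot\nabla f=\int f\,d\nu_K$$
for all continuous $f$ that vanish at infinity and have $\nabla f\in L^p$.

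**Local estimates** ([HKM], [T]). We use the comparison principle, the Harnack and Caccioppoli inequalities, and interior $C^1$ regularity. By odd reflection, $C^1$ regularity holds up to a flat boundary piece on which the function vanishes. If $v>0$ is $p$-harmonic in the open ball of radius $r$ about $x$, then
$$|\nabla v(x)|\le C\frac{v(x)}r,\qquad v(z)\ge c\,v(x)\frac{r-|z-x|}{r}\quad(|z-x|<r). \tag{4}$$
The second estimate is Hopf's: it follows from Harnack's inequality and a radial barrier.

**The slit solution** (Krol' [Kr]; see also [ALV] with $n=2$). There is a continuous $W$ on $\mathbb R^2$, homogeneous of degree $1-1/p$, that vanishes on $(-\infty,0]\times\{0\}$ and is positive and $p$-harmonic elsewhere. It is Lipschitz near $(-1,0)$, so homogeneity gives
$$W(s,z)\le C|z|^{1-1/p}\qquad(s\le0). \tag{5}$$

**The capacitary measure** ([CS], [CNSXYZ]). For a convex body $K$, the measure $\mu_p(K,\cdot)$ is the image of $|\nabla U_K|^p\,\mathcal H^{n-1}|_{\partial K}$ under the Gauss map. Here the gradient is the nontangential limit, which exists almost everywhere. Put
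$$\bar\mu_K=\frac{p-1}{(n-p)C_p(K)}\,\mu_p(K,\cdot),\qquad [f]=\{x:x\cdot u\le f(u)\text{ for all }u\in S\}.$$
The Poincaré formula and the Minkowski inequality state that
$$\int h_K\,d\bar\mu_K=1,\qquad \int h_M\,d\bar\mu_K\ge\frac{\gamma(M)}{\gamma(K)}\quad(M\in\mathcal K). \tag{6}$$
For lower-dimensional $M$, apply the inequality to $M+tB$ and let $t\to0$. The Hadamard formula states that
$$\frac d{dt}\Big|_{t=0}\log\gamma([h_K+tg])=\int g\,d\bar\mu_K\qquad(g\in C(S)). \tag{7}$$

**Projections and continuity.** Steiner symmetrization does not increase $\int|\nabla f|^p$ [BS], so it does not increase capacity. A Steiner symmetral contains the corresponding projection. Hence orthogonal projection does not increase $C_p$.

It follows that $C_p$ is continuous on all of $\mathcal K$. Upper semicontinuity is outer regularity. For lower semicontinuity, let $K_j\to K$ and $\varepsilon>0$. The projections of $K_j$ to the affine hull of $K$ eventually contain a translate of $(1-\varepsilon)K$.

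## 3. Thickening a lower-dimensional set

**Lemma 1.** If $E\subset F$ are in $\mathcal K$ and $C_p(E)>0$, then
$$C_p(F)-C_p(E)\ge c(p)\int(1-U_E)\,d\nu_F .$$

*Proof.* For vectors $X,Y$ we have
$$|X|^p-|Y|^p-p|Y|^{p-2}Y\cdot(X-Y)\ge c\,(|X|^{p-2}X-|Y|^{p-2}Y)\cdot(X-Y),$$
because both sides are comparable to $(|X|+|Y|)^{p-2}|X-Y|^2$. Integrate with $X=\nabla U_F$ and $Y=\nabla U_E$. The function $U_F-U_E$ vanishes on $E$ and equals $1-U_E$ on $F$, which gives the claim. ∎

Put
$$g_1(t)=t\log(1/t),\qquad g_m(t)=t^{\alpha_m}\quad(2\le m<p).$$
The next lemma is a localized, quantitative form of the blow-up of $\mu_p$ for collapsing bodies. The idea of proving this blow-up with barriers is from [AGHLV, §13].

**Lemma 2.** Let $0\in K\in\mathcal K$ and $C_p(K)>0$. Suppose $V=\operatorname{span}K$ has codimension $m\ge1$, and let $L=V^\perp$. Fix a relative boundary point $y$ of $K$ and $r_0>0$, and set
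$$A=K\cap(y+r_0B),\qquad K_t=\operatorname{conv}\big(K\cup(A+t(B\cap L))\big).$$
Then, for small $t>0$,
$$\gamma(K+tB)\ge\gamma(K_t)\ge(1+c\,g_m(t))\,\gamma(K). \tag{8}$$
If $m\ge2$, the same lower bound holds for $\gamma(K+[0,tb])$, where $b\in S\cap L$.

*Proof.* We have $h_{K_t}\ge h_K$, and the difference equals $t$ on $S\cap L$. By (6),
$$\gamma(K)/\gamma(K_t)\le1-t\,\bar\mu_{K_t}(S\cap L).$$
So for (8) it suffices to show that $\mu_p(K_t,S\cap L)\ge c\,g_m(t)/t$.

Let $v_t=1-U_{K_t}$, and choose $R$ with $K+B\subset RB$. Comparison with $U_{RB}$ gives $v_t\ge c$ on $\partial(3RB)$ for $0\le t\le1$.

*Case $m\ge2$.* Let $x''$ be the projection of $x$ to $L$. The function $|x''|^{\alpha_m}$ is $p$-harmonic off $V$. Comparison in $3RB\cap\{|x''|>t\}$ gives
$$v_t(x)\ge c\,(|x''|^{\alpha_m}-t^{\alpha_m}). \tag{9}$$
Thus $|\nabla v_t|\ge ct^{\alpha_m-1}$ almost everywhere on $A+t(S\cap L)$. This part of $\partial K_t$ has area $ct^{m-1}$, and its normals lie in $L$. Hence
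$$\mu_p(K_t,S\cap L)\ge ct^{m-1+p(\alpha_m-1)}=ct^{\alpha_m-1}.$$

Now let $F=K+[0,tb]$. By reflection symmetry, at least half of $\nu_F$ lies in $\{x\cdot b\ge t/2\}$. There $1-U_K\ge ct^{\alpha_m}$, by (9) for $v_0$. Lemma 1 gives the last assertion.

*Case $m=1$.* Let $L=\mathbb Re$ with $|e|=1$. Take $x\in A$ in the relative interior of $K$. Let $\bar x$ be a nearest relative boundary point, and put $d=d(x)=|\bar x-x|$ and $N=(\bar x-x)/d$. Then $K_t$ lies in the half-slab
$$\{z:(z-\bar x)\cdot N\le0,\ |z\cdot e|\le t\}.$$
By (5) and comparison in the part of $3RB$ outside this half-slab,
$$v_t(z)\ge c\Big(W\big((z-\bar x)\cdot N,\ z\cdot e\big)-Ct^{1-1/p}\Big),$$
with constants independent of $x$ and $t$.

If $d\ge C_1t$ with $C_1$ large, this gives $v_t(x+(t+d)e)\ge cd^{1-1/p}$. Hopf's estimate in the ball of radius $d$ about that point gives $|\nabla v_t(x+te)|\ge cd^{-1/p}$. Therefore
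$$\mu_p(K_t,\{e\})\ge c\int_{A\cap\{d\ge C_1t\}}\frac{dx}{d(x)}\ge c\log(1/t).$$
For the last step, use polar coordinates about a relative interior point of $K$. Along each ray, $d$ is comparable to the distance to the endpoint of the ray in $K$. The set $A$ contains a terminal segment of fixed length for an open set of rays. ∎

We also need the matching upper bound for $m=1$. Write $e=e_n$ and $D=B\cap e^\perp$.

**Lemma 3.** Let $P\in\mathcal K$ with $r_0D\subset P\subset D$. For $0<w<1/100$,
$$C_p(P+[-we,we])\le C_p(P)+Cw\log(1/w),\qquad C=C(n,p,r_0).$$

*Proof.* Write points as $(x,z)\in\mathbb R^{n-1}\times\mathbb R$. Let $\|\cdot\|$ be the gauge of $P$, and let $v=1-U_P$, which is even in $z$. Set
$$Z_r=\{x:1+r\le\|x\|\le1+2r\},\qquad T_r=\{(x,z):|\|x\|-1|\le r,\ |z|\le r\}.$$

*Step 1: estimates on the hyperplane.* Let $0<r\le1$ and $F=(1+3r)P$. Then $v_F:=1-U_F=v(\cdot/(1+3r))$. For $x\in Z_r$, join $(x,0)$ to $(x,r)/(1+3r)$ by a vertical segment followed by a horizontal one. This path has length at most $Cr$ and stays at distance at least $cr$ from $P$. Harnack's inequality gives $v_F(x,r)\ge cv(x,0)$, and then (4) gives
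$$\partial_zv_F(x,0+)\ge c\,v(x,0)/r.$$
On the relative interior of $F$, the measure $\nu_F$ has density $2|\partial_zv_F(x,0+)|^{p-1}$. Also $C_p(F)-C_p(P)\le Cr$ by homogeneity. So Lemma 1 yields
$$\int_{Z_r}v(x,0)^p\,dx\le Cr^p. \tag{10}$$
By (4), $\int_{Z_r}|\nabla v(x,0)|^pdx\le C$.

For large $|x|$, comparison with $U_B$ and (4) give $|\nabla v(x,0)|\le C|x|^{-(n-1)/(p-1)}$. The $p$-th power of this bound is integrable at infinity. Summing over dyadic $r$, we get
$$\int_{\|x\|\ge1+w}|\nabla v(x,0)|^p\,dx\le C\log(1/w). \tag{11}$$

*Step 2: estimates near the edge.* Let $r\le1/16$ and $\lambda=1+4r$. If $(x,z)\in T_r$, then $\lambda x\in Z_{2r}\cup Z_{4r}$. The inequality $U_P\le U_{\lambda P}$ and Harnack's inequality give
$$v(x,z)\le v(\lambda x,\lambda z)\le Cv(\lambda x,0).$$
By (10), $\int_{T_r}v^p\le Cr^{p+1}$. Taking $r=4w$ and applying Caccioppoli's inequality to the subsolution $v$, we obtain
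$$\int_{T_{2w}}\big(|\nabla v|^p+w^{-p}v^p\big)\le Cw. \tag{12}$$

*Step 3: a test function.* Choose $0\le\chi\le1$, even in $z$, with $\chi=0$ on $T_w$, $\chi=1$ off $T_{2w}$, and $|\nabla\chi|\le C/w$. Let $\tilde v=\chi v$. By (12), its $p$-energy is at most $C_p(P)+Cw$. Its restriction to $z=0$ vanishes for $\|x\|\le1+w$, and has $p$-energy at most $C\log(1/w)$ by (10) and (11).

The continuous function $1-\tilde v(x,(|z|-w)_+)$ equals $1$ on $P+[-we,we]$ and vanishes at infinity. Its energy is at most $C_p(P)+Cw+Cw\log(1/w)$. ∎

## 4. The variational problem and Theorem 1

We minimize $\Phi$ over $\{K\in\mathcal A:C_p(K)\ge\kappa\}$, with the following choices.

| Case | $\mathcal A$ | $\Phi(K)$ |
|---|---|---|
| (I) | $K\in\mathcal K$ with $0\in K$ | $\int G(h_K)\,d\mu$ |
| (II) | $K\in\mathcal K$ with $0\in K$ | $\max_{\xi\in K}\int G(h_{K-\xi})\,d\mu$ |
| (III) | $K\in\mathcal K$ with $K=-K$ | $\int G(h_K)\,d\mu$ |

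Such functionals are standard for volume; see [HLYZ] and, for the maximization over $\xi$, Chou and Wang [CW].

In case (I) we assume that $\mu$ is admissible. In cases (II) and (III) we assume only that $\mu$ is not concentrated on a great subsphere. In these two cases we also allow $\phi(t)=t$ with $G=\log$, provided $\mu=f\sigma$ with $f\in L^s$ for some $s>1$. The integral in (II) is upper semicontinuous in $(K,\xi)$ by Fatou's lemma, so the maximum is attained.

**Lemma 4.** A minimizer exists for small $\kappa$, and for all $\kappa$ if $G(\infty)=\infty$. Every minimizer has capacity $\kappa$. A minimizer with nonempty interior solves (1), after a translation in case (II).

*Proof. Existence.* Let $d=\operatorname{diam}K$. If $z$ is the midpoint of a diameter with direction $v$, then $h_{K-z}(u)\ge\frac d2|u\cdot v|$. Also $K$ contains a point of norm at least $d/2$. By compactness there is $\delta>0$ such that $\mu\{u:|u\cdot v|\ge\delta\}\ge\delta$ for all $v\in S$. For admissible $\mu$ this holds without the absolute value.

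Suppose $G(0)=0$. Then $\Phi$ is continuous, and in all three cases
$$\Phi(K)\ge\delta\,G(\delta d/2). \tag{13}$$
So a minimizing sequence is bounded whenever the centred ball of capacity $\kappa$ has $\Phi<\delta G(\infty)$. Blaschke's selection theorem gives a minimizer.

Suppose $G=\log$. Hölder's inequality gives $\sup_v\int\log^2|u\cdot v|\,d\mu<\infty$. Hence $\Phi(K)\ge\mu(S)\log d-C$, and we only need lower semicontinuity. Let $K_j\to K$ be competitors, and take $\xi_j\in K_j$ tending to a given $\xi\in K$. Let $z_j$ be midpoints of diameters, convergent after passing to a subsequence. In case (III) take all these points to be $0$.

For $0<\varepsilon<1$, the functions
$$\log\big((1-\varepsilon)h_{K_j-\xi_j}+\varepsilon h_{K_j-z_j}\big)$$
are bounded in $L^2(\mu)$, and their integrals are at most $\Phi(K_j)$. Vitali's theorem gives
$$\liminf\Phi(K_j)\ge\int\log\big((1-\varepsilon)h_{K-\xi}\big)\,d\mu.$$
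Letting $\varepsilon\to0$ proves lower semicontinuity.

Since $\Phi(\lambda K)<\Phi(K)$ for $0<\lambda<1$, every minimizer has capacity $\kappa$.

*The equation.* Let $K$ be a minimizer with interior. In case (II), translate it so that the maximum is attained at $\xi=0$. Write $h=h_K$, and take $g\in C(S)$, even in case (III). By (7),
$$f_t:=\frac{\gamma(K)}{\gamma([h+tg])}(h+tg)=h+t\Big(g-h\int g\,d\bar\mu_K\Big)+o(t)$$
uniformly on $S$, and $C_p([f_t])=\kappa$.

In case (III), $\int G(f_t)\,d\mu\ge\Phi([f_t])\ge\Phi(K)$, with equality at $t=0$. Differentiating gives $\psi(h)\mu=\tau\bar\mu_K$, where $\tau=\int h\psi(h)\,d\mu>0$. Even test functions suffice because both measures are even.

In case (I), extend $G$ by zero to a $C^1$ function on $\mathbb R$. The same argument works with the competitor $\operatorname{conv}([f_t]\cup\{0\})$, whose support function is at most $\max(f_t,0)$.

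In case (II), let $\mathcal O\subset C(S)$ be the open convex set of those $f$ for which $[f]$ has interior. Define
$$\Psi(f)=\sup_{\xi\in[f]}\int G(f(u)-\xi\cdot u)\,d\mu(u).$$
Since $G$ is concave, $\Psi$ is concave on $\mathcal O$. It is also locally bounded. It therefore has a supergradient at $h$, that is, a finite signed measure $\varrho$ with
$$\Psi(f)\le\Psi(h)+\int(f-h)\,d\varrho\qquad(f\in\mathcal O).$$
Now $\Psi(f_t)\ge\Phi([f_t])\ge\Phi(K)=\Psi(h)$ for both signs of $t$. Thus $\varrho=\tau\bar\mu_K$ with $\tau=\int h\,d\varrho$. Taking $\xi=0$ in the definition of $\Psi$, we get
$$\int\big(G(f)-G(h)\big)\,d\mu\le\tau\int(f-h)\,d\bar\mu_K\qquad(f\in\mathcal O,\ f\ge0).$$
The choice $f=h+tg$, with $g$ compactly supported in $\{h>0\}$, gives $\psi(h)\mu=\tau\bar\mu_K$ on $\{h>0\}$.

If $G(0)=0$, the choice $f=h+t$ gives $G(t)\,\mu\{h=0\}\le Ct$. Since $G(t)/t\to\infty$ as $t\to0$, we get $\mu\{h=0\}=0$. If $G=\log$, the same follows from $\Phi(K)>-\infty$. Hence $\mu=\tau\phi(h)\bar\mu_K$, and $\tau>0$ because $\mu\neq0$. ∎

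**Lemma 5.** If $\mu$ is admissible, $G(0)=0$ and (2) holds, then every minimizer of any of the three functionals has nonempty interior. No assumption on $\phi(0+)$ is needed.

*Proof.* Suppose a minimizer $K$ has codimension $m\ge1$, and put $M=K+tB$. Each $\xi\in M$ is within $t$ of some $\xi'\in K$, and then $h_{M-\xi}\le h_{K-\xi'}+2t$. So in all three cases
$$\Phi(M)\le\Phi(K)+C(\omega(t)+t).$$
Since $g_m\ge g_1$ near $0$, Lemma 2 shows that $\lambda M$ is a competitor for $\lambda=(1+cg_1(t))^{-1}$.

By admissibility, for every $\xi\in M$ we have $h_{M-\xi}\ge\frac\delta2\operatorname{diam}K$ on a set of measure at least $\delta$. As $\psi$ is continuous and positive, $\Phi(\lambda M)\le\Phi(M)-c(1-\lambda)$. Minimality now gives $cg_1(t)\le C(\omega(t)+t)$ for all small $t$, contradicting (2). ∎

Lemmas 4 and 5 prove Theorem 1.

## 5. Existence in Theorems 2 and 3

### Sufficiency in Theorem 2

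The hypothesis says that $t^{-a}G(t)$ is nondecreasing, so $G(\infty)=\infty$. Together with $t\psi(t)\le G(t)$, it gives
$$1\le\frac{\psi(ts)}{\psi(s)}\le a^{-1}t^{a-1}\qquad(s>0,\ 0<t\le1). \tag{14}$$

(a) By concavity, $\omega(t)=G(t)\le t\psi(t)/a$. So the stated condition implies (2), and Theorem 1 applies.

(b) Choose $s_j$ with $\phi(js_j)\le(1+1/j)\phi(s_j/j)$. Put $\phi_j(t)=\phi(s_jt)/\phi(s_j)$, and let $G_j$ correspond to $\phi_j$. Then $\phi_j\to1$ pointwise. By (14) and dominated convergence, $G_j(t)\to t$ locally uniformly on $[0,\infty)$.

Let $K_j$ be a minimizer for $G_j$ with $\kappa=1$, using (III) if $\mu$ is even and (II) otherwise. By (13), the $K_j$ are bounded. A subsequence converges to a minimizer for $G(t)=t$, which has interior by Lemma 5. So some $K_j$ has interior. By Lemma 4, after a translation in case (II), it solves the problem for $\phi_j$. Then $s_jK_j$ solves (1). ∎

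### Proof of Theorem 3(a) and (b)

For a subspace $L$ of dimension $m<p$, put
$$\theta(u)=\operatorname{dist}(u,L),\qquad N(r)=\mu\{\theta\le r\}.$$
We have $\sigma\{\theta\le r\}\le Cr^{n-m}$. In the setting of (b), Hölder's inequality therefore gives
$$N(r)=o\big(r^{(1-q)(n-m)/(n-1)}\big). \tag{15}$$
This exponent equals $1-q-\frac{(1-q)(m-1)}{n-1}$, whereas $\alpha_m-q=1-q-\frac{m-1}{p-1}$. So (3) holds, with a strictly better exponent when $m\ge2$.

Take $G=t^q/q$, or $G=\log$ if $q=0$. Let $K$ be a minimizer, in case (III) if $\mu$ is even and in case (II) otherwise. By Lemma 4 it suffices to show that $K$ has interior.

Suppose it has codimension $m\ge1$. By homogeneity we may assume $\operatorname{diam}K\le1$. In case (II) the maximizing point $\xi$ is unique, by strict concavity of $G$ and the assumption on $\mu$. We translate it to $0$. Let $V=\operatorname{span}K$ and $L=V^\perp$.

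We claim that there are $r_0>0$ and, for small $t$, sets $M_t\in\mathcal A$ with $\gamma(M_t)\ge(1+cg_m(t))\gamma(K)$ and
$$\Phi(M_t)\le\Phi(K)+Ct\int_{r_0\theta>t}\theta^{q-1}d\mu+C\int_{r_0\theta\le t}\ell\,d\mu. \tag{16}$$
Here $\ell=t^q$ if $q>0$, and $\ell=\log(2/\theta)$ if $q=0$.

In case (III), choose $r_0$ with $r_0\theta\le h_K\le\theta$ and take $M_t=K+tB$. The claim follows directly from these bounds and Lemma 2.

In case (II) the origin may lie on the relative boundary of $K$, so we thicken $K$ only on the opposite side. Choose a relative boundary point $y$ such that $y/2$ is in the relative interior. Choose $r_0$ with $y/2+2r_0(B\cap V)\subset K$. Let $A$ and $M_t=K_t$ be as in Lemma 2.

Let $\xi_t$ be the maximizing point for $K_t$. Since $\Phi(K_t)\ge\Phi(K)$, upper semicontinuity and uniqueness imply $\xi_t\to0$. Write
$$\xi_t=\xi'+\zeta tb,\qquad \xi'=(1-\zeta)x_1+\zeta x_2,$$
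with $x_1\in K$, $x_2\in A$, $b\in B\cap L$ and $\zeta\in[0,1]$. Put $H=h_{K-\xi'}$ and $J=h_K-h_A\ge0$. Then
$$\zeta J\le H\le\theta,\qquad h_{K_t-\xi_t}\le H+(t-J)_++\zeta t .$$

For small $t$ we have $|\xi'|\le r_0$, so $\frac12(\xi'+A)+r_0(B\cap V)\subset K$. In terms of support functions, this says
$$H+J\ge2r_0\theta .$$
Multiplying by $\zeta$ gives $\zeta r_0\theta\le H$. Also, if $J<t<r_0\theta$, then $H\ge r_0\theta$. Therefore
$$h_{K_t-\xi_t}\le\begin{cases}H\big(1+\frac{2t}{r_0\theta}\big),& r_0\theta>t,\\ Ct,& r_0\theta\le t.\end{cases}$$
For $q>0$ this gives (16), because $H\le\theta$ and $\int G(H)\,d\mu\le\Phi(K)$. For $q=0$, use instead the point $\xi''=(1-t)\xi'+ty/2\in K$. It satisfies
$$h_{K-\xi''}\ge(1-t)H+2r_0t\theta,\qquad\int\log h_{K-\xi''}\,d\mu\le\Phi(K),$$
and (16) follows again.

It remains to estimate the two error terms in (16). By (3), the first is at most
$$Ct\sum_{k\ge0,\ 2^{-k}\ge t}2^{k(1-q)}N(2^{-k})=o(g_m(t)).$$
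If $q>0$, the second is $Ct^qN(t/r_0)=o(g_m(t))$. If $q=0$, dyadic summation and (15) show that it is $o\big(t^{(n-m)/(n-1)}\log(1/t)\big)$, which is again $o(g_m(t))$.

Finally, shrink $M_t$ by the factor $(1+cg_m(t))^{-1}$. The result is a competitor, and by homogeneity its value is at most $\Phi(K)+o(g_m(t))-c'g_m(t)$ with $c'>0$. This contradicts minimality. ∎

## 6. Nonexistence

In this section $e=e_n$, $D=B\cap e^\perp$ and $\theta(u)=h_D(u)=\operatorname{dist}(u,\mathbb Re)$.

**Lemma 6.** Let $K_j\subset B$ be symmetric convex bodies with
$$\int\theta\,d\bar\mu_{K_j}\le C,\qquad w_j:=h_{K_j}(e)\to0 .$$
Then $\gamma(K_j)\ge c$. Moreover, along a subsequence,
$$\int(h_{K_j}-h_M)\,d\bar\mu_{K_j}\le Cw_j\log(1/w_j) \tag{17}$$
for every $M\in\mathcal K$ with the same projection to $e^\perp$ as $K_j$.

*Proof.* By (6),
$$\gamma(D)\le C\gamma(K_j),\qquad \gamma(K_j+tD)\le(1+Ct)\gamma(K_j).$$
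Here $\gamma(D)>0$ because $p>1$. Both inequalities pass to a subsequential limit $K_\infty\subset e^\perp$.

If $K_\infty$ had codimension $m\ge2$, there would be a unit vector $b\in e^\perp$ orthogonal to it. Since $[0,tb]\subset tD$, Lemma 2 would give $ct^{\alpha_m}\le Ct$ for small $t$, which is false.

So $K_\infty$ is symmetric and spans $e^\perp$. Hence the projections $P_j$ of $K_j$ eventually contain a fixed disc $r_0D$. Since $K_j\subset P_j+[-w_je,w_je]$, Lemma 3 gives
$$\gamma(M)\ge\gamma(P_j)\ge\big(1-Cw_j\log(1/w_j)\big)\gamma(K_j).$$
Now apply (6). ∎

### Necessity in Theorem 2

Consider the even admissible measures
$$\mu_\varepsilon=\varepsilon\sigma+\delta_e+\delta_{-e}.$$
Suppose they have symmetric solutions along a sequence $\varepsilon\to0$. Write each solution as $RK$, where $R>0$ and $\max_{x\in K}|x|=1$. Put $h=h_K$, $w=h(e)$ and $\tilde\psi(t)=\psi(Rt)/\psi(R)$. Constants below do not depend on $\varepsilon$. By (1) and (6),
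$$\bar\mu_K=T^{-1}\tilde\psi(h)\mu_\varepsilon,\qquad T=\int h\tilde\psi(h)\,d\mu_\varepsilon .$$

There is a unit vector $x$ with $|x\cdot u|\le h(u)\le1$ on $S$. Since $|x\cdot u|^{a-1}$ is $\sigma$-integrable, (14) gives
$$T\ge c\varepsilon+2w,\qquad \bar\mu_K(S\setminus\{\pm e\})\le C\varepsilon/T\le C.$$
On the other hand, (6) gives
$$\gamma(D)/\gamma(B)\le\int\theta\,d\bar\mu_K\le C\varepsilon/T.$$
Thus $T\le C\varepsilon$ and $w\to0$, so Lemma 6 applies.

Let $M$ be the projection of $K$ to $e^\perp$. Then $h-h_M=w$ at $\pm e$, and $h-h_M\ge-w$ everywhere. By (17),
$$2w\tilde\psi(w)/T-Cw\le Cw\log(1/w).$$
Hence, along a subsequence,
$$\tilde\psi(w)\le C\varepsilon\log(1/w). \tag{18}$$

(a) Suppose the solutions have capacity $\kappa$. Then $R=\kappa^{1/(n-p)}/\gamma(K)$ stays between two positive constants. If $\limsup_{t\to0}\phi(t)\log(1/t)<\infty$, then $\tilde\psi(w)\ge c\log(1/w)$. This contradicts (18).

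(b) If the stated condition fails, there are $\Lambda,\Lambda'>1$ with $\phi(\Lambda s)\ge\Lambda'\phi(s)$ for all $s$. Iteration gives $\tilde\psi(w)\ge cw^{-\log\Lambda'/\log\Lambda}$, whatever the value of $R$. This also contradicts (18). ∎

### Proof of Theorem 3(c)

Since $s<s_q$, we can choose $\beta\in(0,1-q)$ with $s(n-1-\beta)<n-1$. For $0<\eta<1$, put
$$k(y)=|y|^{\beta-n+1}\mathbf 1_{\{|y|<\eta\}},\qquad y\in\mathbb R^{n-1}.$$
Let $\rho$ be the even measure on $S$ determined by
$$\int g\,d\rho=\eta^{-\beta}\int g(y,1)k(y)\,dy$$
for all even functions $g$ that are continuous off the origin and homogeneous of degree $q$. Its density is comparable to $\eta^{-\beta}\theta^{\beta-n+1}$ on two caps about $\pm e$, and is zero elsewhere. So $\mu=\eta^q\sigma+\rho$ has an even density in $L^s$, bounded below by $\eta^q$.

We show that $\mu$ has no symmetric solution when $\eta$ is small. Suppose that symmetric solutions $K$ exist along a sequence $\eta\to0$. By homogeneity we may assume $\max_{x\in K}|x|=1$. Put $h=h_K$, $w=h(e)$ and $H(y)=h(y,1)$. Then
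$$\bar\mu_K=T^{-1}h^{q-1}\mu,\qquad T=\int h^q\,d\mu,\qquad |H(y)-w|\le|y| .$$

*Step 1: the bodies collapse.* For some unit vector $(x',x_n)$ we have $H(y)\ge|x'\cdot y+x_n|$. Consequently, for $0<b<1$ and $0<r\le1$,
$$\int_{r/2<|y|\le r}H^{-b}k\,dy\le C_b\,r^{\beta-b}. \tag{19}$$
If $|x'|\ge1/2$, this follows by integrating first in the direction of $x'$. Otherwise $H\ge1/3$ for $|y|\le1$, and (19) is immediate.

Summing (19) with $b=1-q$ over dyadic shells gives $\int\theta h^{q-1}d\rho\le C\eta^q$. Since also $\int h^{q-1}d\sigma\le C$, we obtain from (6)
$$\gamma(D)/\gamma(B)\le\int\theta\,d\bar\mu_K\le C\eta^q/T.$$
Moreover $T\ge c\eta^q+c(w-\eta)_+^q$. Thus $T$ is comparable to $\eta^q$ and $w\le C\eta$, so Lemma 6 applies.

For $0<\delta<1/2$, take $M=\{(x',(1-\delta)x_n):x\in K\}$ and put $H_\delta(y)=h(y,1-\delta)$. Then $|H-H_\delta|\le\delta w$, and $|h-h_M|\le\delta w$ on $S$. The part of the integral in (17) coming from $\eta^q\sigma$ is therefore $O(w)$. Hence
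$$I:=\int(H-H_\delta)H^{q-1}k\,dy\le C\eta^{q+\beta}w\log(1/w)\le Cw\log(1/w). \tag{20}$$

*Step 2: a lower bound for $I$.* For $r,t>0$, the set
$$\{(y,z):|y|\le r,\ h(y,z)\le t\}$$
is convex and symmetric. By Brunn's theorem, its section at height $1$ has no greater volume than its section at height $1-\delta$. So $\int_{|y|\le r}(H^q-H_\delta^q)\,dy\ge0$ for every $r$. It follows that $H^q-H_\delta^q$ has nonnegative integral against every bounded, compactly supported, radially nonincreasing weight.

Since $w\le C\eta$, we can fix $c_1>0$ with $r_1:=c_1w<\min(\eta,w/4)$. Split
$$k=\min(k,k_1)+(k-k_1)_+,\qquad k_1=r_1^{\beta-n+1}.$$
The first part is a weight of the kind just described. The second is supported in $\{|y|\le r_1\}$ and has integral $cw^\beta$. On that set $H\le2w$, and convexity of $h$ gives
$$H-H_\delta\ge\delta\big(H-h(y,0)\big)\ge\delta(w-2|y|)\ge\delta w/2.$$
Therefore
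$$\int(H^q-H_\delta^q)k\,dy\ge c\,\delta\,w^{q+\beta}. \tag{21}$$

For $t\ge-1$ we have $t-((1+t)^q-1)/q\le C|t|^{1+q/2}$. Taking $t=(H_\delta-H)/H$ gives
$$(H-H_\delta)H^{q-1}\ge\frac{H^q-H_\delta^q}{q}-C(\delta w)^{1+q/2}H^{q/2-1}.$$
Furthermore $\int H^{q/2-1}k\,dy\le Cw^{\beta+q/2-1}$. To see this, use $H\ge w/2$ for $|y|\le w/2$, and sum (19) with $b=1-q/2>\beta$ over the remaining shells. Together with (21), we obtain
$$I\ge\big(c\delta-C\delta^{1+q/2}\big)w^{q+\beta},$$
with constants independent of $\delta$ and $\eta$.

Fix $\delta$ so that the bracket is positive. Since $q+\beta<1$ and $w\to0$, this contradicts (20). ∎
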